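\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dBL}{\delta_{\mathrm{BL}}}
\newcommand{\OBL}{\mathcal O_{\mathrm{BL}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N_\varphi}
\newcommand{\n}{\mathbf n}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\inte}{int}

\title[Critical stability for the Brascamp--Lieb inequality]{Quantitative stability for the Brascamp--Lieb inequality up to the critical exponent}
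\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Machado and Ramos proved that the deficit in the Brascamp--Lieb variance inequality controls the $L^1$-distance to the optimizers, uniformly in the convex potential, and that no unweighted $L^p$-distance with $p>1$ has this property. We show that their estimate is the first member of a scale of weighted $L^p$ estimates, which hold for all convex potentials on $\R^d$ precisely when $p\le 2d/(d-1)$. For $p\ge2$ the constant is bounded independently of both the potential and the dimension, and it tends to the optimal value $1$ as $d\to\infty$. The powers in the weight cannot be improved.

We also prove uniform stability in a first-order Sobolev norm that is equivalent to the square root of the deficit, and in a weighted $L^2\log L$ norm, each with a constant of optimal order. For the $L^1$-distance centered at the mean, the best constant is exactly $2\sqrt d$.

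\medskip
\noindent\textbf{Keywords.} Brascamp--Lieb inequality, stability, Sobolev inequalities, moment measures, Alexandrov--Bakelman--Pucci method.

\noindent\textbf{2020 Mathematics Subject Classification.} 26D10, 39B82, 52A40.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once the optimizers of a functional inequality are known, one asks for the strongest norm in which the deficit controls the distance to them. For the Sobolev inequality the answer is the energy norm, by the theorem of Bianchi and Egnell \cite{BE}, and stability in the critical Lebesgue space follows. We answer the corresponding questions for the Brascamp--Lieb variance inequality, under the requirement that all constants be independent of the convex potential.

\subsection{Stability of the Brascamp--Lieb variance inequality}
Let $\varphi:\R^d\to\R\cup\{+\infty\}$ be convex with $0<\int e^{-\varphi}<\infty$. Let $\varrho\propto e^{-\varphi}$ be its Gibbs probability measure, to which $\E$, $\Var$ and $\Cov$ refer. We call $(\varphi,f)$ \emph{admissible} if, in addition, $f\in L^2(\varrho)$ is locally Lipschitz in $\inte\dom\varphi$. With $D^2\varphi$ the Alexandrov Hessian, put
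\[
|\xi|_\varphi^2=\langle (D^2\varphi)^{-1}\xi,\xi\rangle:=\sup_{Y\in\R^d}\big(2\xi\cdot Y-D^2\varphi(Y,Y)\big)\in[0,\infty].
\]
The inequality of Brascamp and Lieb \cite{BL} states that
\[
\dBL(f):=\cE_\varphi(f)-\Var f\ge0,\qquad \cE_\varphi(f):=\E|\nabla f|_\varphi^2 .
\]
For regular potentials its optimizers form the space $\OBL=\{a\cdot\nabla\varphi+b:a\in\R^d,\ b\in\R\}$.

Remainder terms were found in \cite{Ha,BGG,CE}, and for even data in \cite{Ko}. See \cite{LLR} for an account of $L^2$ stability under additional hypotheses on $\varphi$. Our starting point is the theorem of Machado and Ramos \cite[Theorem 1.1]{MR}: if the moment measure $(\nabla\varphi)_\sharp\varrho$ is not carried by a hyperplane, then
\begin{equation}\label{eq:MR}
\dist_{L^1(\varrho)}(f,\OBL)\le C_d\,\dBL(f)^{1/2}.
\end{equation}
Their constant comes from the stability of the Pr\'ekopa--Leindler inequality \cite{FHT} and is not made explicit. They also show that \eqref{eq:MR} fails in $L^p(\varrho)$ for every $p>1$.

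We show that this failure can be repaired by explicit weights, up to a critical exponent. With $\bar x=\E x$, define
\[
w=1+\E\varphi-\varphi+(x-\bar x)\cdot\nabla\varphi,\qquad \theta=e^{-(\varphi-\E\varphi)_+}.
\]
As we check in Section \ref{sec:reg},
\begin{equation}\label{eq:w}
w\ge1,\qquad \E w\le d+1,\qquad \varphi\ge\E\varphi-d .
\end{equation}
For $1\le p<\infty$ let
\[
\|v\|_{p,\varphi}=\Big(\int |v|^p\,w^{1-p}\,\theta^{(p/2-1)_+}\dd\varrho\Big)^{1/p},
\qquad \|v\|_{\infty,\varphi}=\big\|\sqrt\theta\,v/w\big\|_{L^\infty(\varrho)}.
\]
These norms are affinely invariant, and $\|\cdot\|_{1,\varphi}$ is the norm in \eqref{eq:MR}. One linear choice of optimizer serves for all of them:
\[
\tilde f=f-a\cdot\nabla\varphi-b,\qquad a=\Cov(f,x),\qquad b=\E f-\Cov(f,\varphi).
\]

\begin{theorem}\label{thm:main}
Let $q=2d/(d-1)$, with $q=\infty$ if $d=1$. There are constants $1\le S_d\le77$, with $S_d=1+O(d^{-1}\log d)$ as $d\to\infty$, such that for every admissible pair
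\begin{equation}\label{eq:main}
\|\tilde f\|_{p,\varphi}\le C_{d,p}\,\dBL(f)^{1/2},\qquad
C_{d,p}=\begin{cases}(d+1)^{1/p-1/2},&1\le p\le2,\\ S_d^{1/2},&2<p\le q.\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
\|f-a\cdot\nabla\varphi-\E f\|_{L^1(\varrho)}\le2\sqrt d\;\dBL(f)^{1/2}.
\end{equation}
\end{theorem}

No hypothesis on the moment measure is needed. In dimension one the estimate is pointwise. In any dimension, \eqref{eq:w} shows that the set $\{w+\varphi-\E\varphi+d\le(2d+1)t\}$ has measure at least $1-1/t$. On this set \eqref{eq:main} gives \emph{unweighted} $L^q(\varrho)$ stability with constant $C(t)\sqrt d$.

Our second result controls the gradient. It also gives a gain of integrability that persists as $d\to\infty$, when $q\to2$. Define
\[
\cN(v)=\int\Big(w^2\Big|\nabla\frac vw\Big|_\varphi^2+(2d+1+\varphi-\E\varphi)\frac{v^2}w\Big)\dd\varrho ,
\]
where $\nabla\varphi$ and $w$ are differentiated in the sense of Alexandrov. Call $(\varphi,f)$ \emph{regular} if $f\in C_c^\infty(\R^d)$, $\varphi\in C^\infty(\R^d)$, and $cI\le D^2\varphi\le c^{-1}I$ for some $c>0$.

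\begin{theorem}\label{thm:energy}
For every admissible pair,
\begin{equation}\label{eq:energy}
\cN(\tilde f)\le3(d+1)\,\dBL(f).
\end{equation}
Conversely, for regular pairs, $\dBL(f)\le\cN(f-g)$ for all $g\in\OBL$. Finally, every admissible pair with $\dBL(f)\le1$ satisfies
\begin{equation}\label{eq:log}
\int\frac{\tilde f^2}{w}\,\log_+\frac{(d+1)\tilde f^2}{w^2}\dd\varrho\le2\log(d+1)+14 .
\end{equation}
\end{theorem}

By the converse, the deficit controls no distance stronger than that of $\cN^{1/2}$, up to dimensional constants.

\subsection{Sharpness}
Write $\dist_p$ for the distance in $\|\cdot\|_{p,\varphi}$.

\begin{theorem}\label{thm:sharp}
The preceding estimates are sharp in the following ways.
\begin{enumerate}
\item If $d\ge2$ and $p>q$, there is a single potential for which $\dist_p(f,\OBL)\le C\dBL(f)^{1/2}$ holds with no finite $C$.
\item For finite $p\le q$, no estimate uniform in $\varphi$ holds if the power of $w$ in the norm is raised, or if $p>2$ and the power of $\theta$ is lowered.
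\item The constant $C_{d,p}$ is optimal up to a factor $1+O(d^{-1}\log d)$, even for $\dist_p(f,\OBL)$. The constant $2\sqrt d$ in \eqref{eq:mean} is optimal in every dimension, even if one minimizes over $a$.
\item The constant in \eqref{eq:energy} cannot be less than $d$, and the right side of \eqref{eq:log} cannot be less than $\log(d+1)$.
\item The best constant in \eqref{eq:MR} satisfies $d+1-O(1/d)\le C_d^2\le d+1$.
\end{enumerate}
\end{theorem}

In \cite{MR} the $L^1$-distance is written both with $b$ free and with $b=\E f$. Items (3) and (5) show that the two versions have different best constants. We do not determine the exact best constants in \eqref{eq:MR}, or in \eqref{eq:main} at $p=q$, in a fixed dimension.

\subsection{Method and related work}
The case $p=2$ of \eqref{eq:main} is a functional counterpart of the local logarithmic Brunn--Minkowski inequality, and we obtain it by adapting a known method. That inequality was proved with moment coordinates by OpenAI \cite{OAI} for symmetric bodies, and by Liu, Sun and Xiong \cite{LSX} for centered ones. See also \cite{HZ}, and \cite{Dar} for Dar's conjecture. The tensor estimate and the duality argument of Section \ref{sec:moment} are, in substance, those of \cite{OAI,LSX}. We prove them in the form we need and apply them to a smoothed epigraph of $\varphi$.

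The main new step is to pass beyond $p=2$. We run an Alexandrov--Bakelman--Pucci argument on the epigraph, in the spirit of Cabr\'e and Brendle \cite{Ca,Br}. It yields a Sobolev inequality and a mean value inequality for $\cE_\varphi$, with numerical constants and no dependence on ellipticity bounds. Related Sobolev inequalities are known for the linearized Monge--Amp\`ere operator \cite{TW} and for K\"ahler metrics \cite{GPSS}, with constants depending on the Monge--Amp\`ere measure. A spectral argument of Rumin \cite{Ru} then gives \eqref{eq:log} and the asymptotics of $S_d$.

\section{Some tools on log-concave measures and moment coordinates}

\subsection{Reduction to regular pairs}\label{sec:reg}
For a regular pair we normalize $\int e^{-\varphi}=1$ and $\bar x=0$. Integration by parts gives $\E\nabla\varphi=0$ and $\E[x\cdot\nabla\varphi]=d$, so $\E w=d+1$. Convexity and Jensen's inequality give $\varphi-x\cdot\nabla\varphi\le\varphi(0)\le\E\varphi$, so $w\ge1$. Integrating $\varphi(y)\ge\varphi(x)+(y-x)\cdot\nabla\varphi(x)$ in $x$ gives $\varphi(y)\ge\E\varphi-d$. This proves \eqref{eq:w} for regular potentials. For these, $\dBL$ is a continuous nonnegative quadratic form on $H^1(\varrho)$, invariant under addition of elements of $\OBL$.

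\begin{lemma}\label{lem:approx}
If one of \eqref{eq:w}--\eqref{eq:log} holds for all regular pairs, then it holds for all admissible pairs.
\end{lemma}

\begin{proof}
We may assume $\cE_\varphi(f)<\infty$, and for \eqref{eq:log}, by scaling, that $\dBL(f)<1$. The function $(D^2\varphi,\xi)\mapsto|\xi|^2_\varphi$ is convex and lower semicontinuous. By Fatou's lemma, the inequalities pass from pairs $(\varphi_j,f_j)$ to $(\varphi,f)$ whenever
\begin{itemize}
\item $\varphi_j,\nabla\varphi_j,D^2\varphi_j,f_j,\nabla f_j$ converge to their counterparts a.e.\ in $\inte\dom\varphi$;
\item the integrals of $1,x,\varphi_j,f_j,f_j^2,f_jx,f_j\varphi_j$ against $e^{-\varphi_j}$ converge to their counterparts;
\item $\limsup_j\cE_{\varphi_j}(f_j)\le\cE_\varphi(f)$.
\end{itemize}
We use three approximations of this kind.

First, set $\varphi=+\infty$ outside convex polytopes $K\subset\inte\dom\varphi$ that increase to $\inte\dom\varphi$. The conditions follow by dominated convergence, since $x,\varphi\in L^2(\varrho)$.

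Second, fix $K$. Extend the original $\varphi$ and $f$ from a neighborhood of $K$ to a Lipschitz convex function and a compactly supported Lipschitz function on $\R^d$. With a standard mollifier, put $\varphi_\varepsilon=\varphi*\eta_\varepsilon+\varepsilon|x|^2$ and $f_\varepsilon=f*\eta_\varepsilon$. The singular part of the distributional Hessian is nonnegative, so Jensen's inequality gives $|\nabla f_\varepsilon|^2_{\varphi_\varepsilon}\le|\nabla f|_\varphi^2*\eta_\varepsilon$ on $K$. Hence the restrictions to $K$ satisfy the conditions as $\varepsilon\to0$.

Third, fix $\varepsilon$ and write $K=\bigcap_i\{\ell_i\le0\}$ with finitely many affine $\ell_i$. Let $\vartheta$ be smooth and convex, with bounded second derivative and zero set $(-\infty,0]$. The pairs $(\varphi_\varepsilon+j\sum_i\vartheta(\ell_i),f_\varepsilon)$ are regular, and their Hessians dominate $D^2\varphi_\varepsilon$. By dominated convergence they approximate the restriction of $(\varphi_\varepsilon,f_\varepsilon)$ to $K$ as $j\to\infty$.
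\end{proof}

\subsection{A variance inequality from moment coordinates}\label{sec:moment}
Let $\nu=e^{-U(z)}\dd z$ be a centered probability measure on $\R^n$, with $U$ smooth and $W:=D^2U\ge\varepsilon I$ for some $\varepsilon>0$. We use the following known fact.

\smallskip
\emph{There is a smooth convex $\Phi:\R^n\to\R$ with bounded Hessian such that $\nabla\Phi$ is a diffeomorphism of $\R^n$ that pushes $e^{-\Phi}\dd y$ forward to $\nu$.}
\smallskip

Existence is due to Cordero-Erausquin and Klartag \cite{CK}. The Hessian bound is due to Klartag \cite{Kl}; see \cite[Corollary 2.4]{Fa} and \cite[Section 3.1]{LSX}. Smoothness and invertibility follow from the regularity theory for transport between positive densities on $\R^n$ \cite{CF}.

Put $\tau=(D^2\Phi^*)^{-1}$, a bounded matrix field, and $T=D^3\Phi^*$. Thus $\partial_k\tau=-\tau T_k\tau$, where $(T_k)_{ij}=T_{ijk}$. Write $\dv_\nu X=\dv X-X\cdot\nabla U$, applied row by row to matrices. Integration by parts against $e^{-\Phi}$ gives $\dv_\nu\tau=-z$ \cite[Theorem 2.3]{Fa}. Hence
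\[
Lu:=\dv_\nu(\tau\nabla u)=\tr(\tau D^2u)-z\cdot\nabla u .
\]

\begin{lemma}[{cf.\ \cite[Lemma 6.1]{OAI}, \cite{LSX}}]\label{lem:tensor}
For $u\in C_c^\infty(\R^n)$, let $S=\tau D^2u\,\tau$ and $X=\dv_\nu S$. Then
\begin{equation}\label{eq:tensor}
\int\big(W(X,X)+\tr(WS\tau^{-1}S)\big)\dd\nu\le\int(\dv_\nu X)^2\dd\nu .
\end{equation}
The functions $\dv_\nu X$ so obtained are dense in the orthogonal complement of the affine functions in $L^2(\nu)$.
\end{lemma}

\begin{proof}
We sum over repeated indices. From $\dv_\nu\tau=-z$ and the symmetry of $T$,
\[
X_i=\tau_{ia}\big(\tau_{bj}u_{abj}-(\tau T_a\tau)_{bj}u_{bj}-z_bu_{ab}\big),
\]
that is, $X=\tau\nabla v$ with $v=Lu+u$. Therefore $DX\,\tau=\tau(D^2v-X_kT_k)\tau$ is symmetric. With $N=\tau D^2u$, the matrix $N\tau=S$ is symmetric too, so
\begin{equation}\label{eq:square}
\tr\big((DX+N)^2\big)\ge0 .
\end{equation}

For a symmetric field $A$ and a compactly supported field $M$, differentiating $\dv_\nu A$ and integrating by parts gives
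\[
-\int\tr\big(D(\dv_\nu A)\,M\big)\dd\nu=\int\big(\tr(AWM)+\partial_kA_{ij}\,\partial_jM_{ki}\big)\dd\nu .
\]
Take twice this identity for $(A,M)=(S,N)$ and subtract it for $(A,M)=(\tau,N^2)$. In both cases $\tr(AWM)=\tr(WS\tau^{-1}S)$, so
\begin{equation}\label{eq:R}
-\int\tr\big(2DX\,N+N^2\big)\dd\nu=\int\big(\tr(WS\tau^{-1}S)+R\big)\dd\nu ,
\end{equation}
where $R=2\,\partial_kS_{ij}\,\partial_jN_{ki}-\partial_k\tau_{ij}\,\partial_j(N^2)_{ki}$. The scalar $R$ is invariant under linear changes of coordinates. At a given point we may thus assume $\tau=I$ and $D^2u=\operatorname{diag}(\lambda_i)$. There
\[
\partial_kS_{ij}=u_{ijk}-(\lambda_i+\lambda_j)T_{ijk},\qquad \partial_jN_{ki}=u_{ijk}-\lambda_iT_{ijk},
\]
and $\partial_j(N^2)_{ki}=(\lambda_i+\lambda_k)\partial_jN_{ki}$, without summation. Exchanging $j$ and $k$ in the term containing $\lambda_k$, and then symmetrizing in $i$ and $j$, we get
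\[
R=\sum_{i,j,k}(u_{ijk}-\lambda_iT_{ijk})\big(2u_{ijk}-(\lambda_i+\lambda_j)T_{ijk}\big)
=\frac12\sum_{i,j,k}\big(2u_{ijk}-(\lambda_i+\lambda_j)T_{ijk}\big)^2 .
\]
By \eqref{eq:square} and \eqref{eq:R}, $\int\tr(WS\tau^{-1}S)\dd\nu\le\int\tr((DX)^2)\dd\nu$. Now \eqref{eq:tensor} follows from Bochner's identity
\[
\int(\dv_\nu X)^2\dd\nu=\int\big(\tr((DX)^2)+W(X,X)\big)\dd\nu .
\]

For the density, note that $\dv_\nu X=(L^2+L)u$ is orthogonal to the affine functions, and that
\[
\int u\,(L^2+L)u\dd\nu=\int\|\tau^{1/2}D^2u\,\tau^{1/2}\|_{\mathrm{HS}}^2\dd\nu .
\]
Since $\tau$ is bounded, $L$ is the weighted Laplacian of the complete metric $\tau^{-1}$. By Chernoff's theorem \cite{Ch}, all its powers are essentially self-adjoint on $C_c^\infty$. So $C_c^\infty$ is a core for $L^2+L$. Approximating an element of the kernel in the graph norm, we see from the last identity that its distributional Hessian vanishes. The kernel thus consists of affine functions, which proves the claim.
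\end{proof}

The moment coordinates do not appear in the following consequence.

\begin{proposition}\label{prop:var}
Let $\nu\propto e^{-U}$ be a probability measure on $\R^n$ with barycenter $\bar z$, where $U$ is smooth and $D^2U>0$. Let $F_1,F_2,H$ be smooth, with $\cE_U(F_1)<\infty$. Assume that $U,F_1,F_2,H$ and their first two derivatives lie in $L^2(\nu)$, and that
\begin{equation}\label{eq:block}
D^2U(\xi,\xi)+2D^2F_2(\xi,\zeta)+D^2H(\zeta,\zeta)\ge0\qquad\text{for all }\xi,\zeta\in\R^n .
\end{equation}
Then $F=F_1+F_2$ satisfies
\begin{equation}\label{eq:var}
\Var_\nu F\le\cE_U(F_1)+2\Cov_\nu(F,z)\cdot\E_\nu\nabla F_2+\E_\nu[(z-\bar z)\cdot\nabla H].
\end{equation}
\end{proposition}

\begin{proof}
Adding $\varepsilon|z|^2$ to $U$ preserves the hypotheses and decreases $(D^2U)^{-1}$. By dominated convergence we may assume that $U$ is strongly convex, and by translation that $\bar z=0$.

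Put $c=\Cov_\nu(F,z)$. Then $F^\circ=F-c\cdot\nabla U-\E_\nu F$ is orthogonal to the affine functions. For $S,X$ as in Lemma \ref{lem:tensor},
\[
\E_\nu[F^\circ\dv_\nu X]=-\E_\nu[\nabla(F_1-c\cdot\nabla U)\cdot X]+\E_\nu\tr(D^2F_2\,S).
\]
At each point write $\tau=\sum_i\zeta_i\otimes\zeta_i$, and sum \eqref{eq:block} over the pairs $(-S\tau^{-1}\zeta_i,\zeta_i)$. This gives
\[
2\tr(D^2F_2\,S)\le\tr(WS\tau^{-1}S)+\tr(\tau D^2H).
\]
Since $\tau$ is bounded, a cutoff argument gives $\E_\nu\tr(\tau D^2H)=\E_\nu[z\cdot\nabla H]$. By Young's inequality and \eqref{eq:tensor},
\[
2\E_\nu[F^\circ\dv_\nu X]-\E_\nu(\dv_\nu X)^2\le\cE_U(F_1-c\cdot\nabla U)+\E_\nu[z\cdot\nabla H].
\]
By density, the supremum of the left side is $\E_\nu(F^\circ)^2$. It remains to substitute
\begin{align*}
\E_\nu(F^\circ)^2&=\Var_\nu F-2c\cdot\E_\nu\nabla F+\E_\nu W(c,c),\\
\cE_U(F_1-c\cdot\nabla U)&=\cE_U(F_1)-2c\cdot\E_\nu\nabla F_1+\E_\nu W(c,c).\qedhere
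\end{align*}
\end{proof}

\section{Quantitative stability up to the critical exponent}

In this section we prove Theorems \ref{thm:main} and \ref{thm:energy}. By Lemma \ref{lem:approx} we assume throughout that $(\varphi,f)$ is regular, with $\int e^{-\varphi}=1$ and $\bar x=0$. Set
\[
\sigma=\varphi-\E\varphi-1,\qquad \cQ(v)=\cE_\varphi(v)-\E v^2=\dBL(v)-(\E v)^2 .
\]
Then $\sigma\ge-(d+1)$, $w=x\cdot\nabla\varphi-\sigma$, and $\nabla w=D^2\varphi\,x$.

\subsection{The range $p\le2$ and the energy norm}

\begin{proposition}\label{prop:L2}
We have $\|\tilde f\|_{2,\varphi}^2=\E[\tilde f^2/w]\le\dBL(f)$.
\end{proposition}

\begin{proof}
Fix $k\in C_c^\infty(\R^d)$ and $\eta>0$. For large $m$ and $z=(x,t)\in\R^{d+1}$, put
\[
G=e^{m(\varphi(x)-t)},\quad U=t+G,\quad F_1=(mf-k)G,\quad F_2=kG,\quad H=(k^2+\eta)G .
\]
Under $\nu\propto e^{-U}$ the variables $x$ and $G$ are independent. The law of $x$ is $\varrho$, and $G$ has the Gamma law with shape $1/m$. Writing $r=t-\varphi(x)=-m^{-1}\log G$, we have
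\[
\E_\nu[mG]=1,\qquad\E_\nu[(mG)^2]=m+1,\qquad\Cov_\nu(mG,r)=-1 .
\]
The variables $x,t,G$ have moments of all orders, which gives the $L^2$ conditions in Proposition \ref{prop:var}.

We check \eqref{eq:block}. Let $\xi',\zeta'$ be the $x$-components of $\xi,\zeta$, and put $\alpha=\partial_\xi\log G$ and $\beta=\partial_\zeta\log G$. For a function $h(x)$,
\[
G^{-1}D^2(hG)(\xi,\zeta)=h\big(\alpha\beta+mD^2\varphi(\xi',\zeta')\big)+\alpha\,\partial_{\zeta'}h+\beta\,\partial_{\xi'}h+D^2h(\xi',\zeta').
\]
Let $A=|\alpha|+|\beta|$ and $B=|\xi'|+|\zeta'|$. The left side of \eqref{eq:block}, divided by $G$, equals
\[
(\alpha+k\beta)^2+\eta\beta^2+mD^2\varphi(\xi'+k\zeta',\xi'+k\zeta')+m\eta D^2\varphi(\zeta',\zeta')+O(AB+B^2).
\]
This is at least $c(A^2+mB^2)-C(AB+B^2)$, with $c,C>0$ independent of $m$ and $z$. It is therefore nonnegative for large $m$.

The same formula gives $D^2U(\xi,\xi)=G(\alpha^2+mD^2\varphi(\xi',\xi'))$, while $\partial_\xi(hG)=G(h\alpha+\partial_{\xi'}h)$. Hence $D^2U>0$ and $\cE_U(hG)=m^{-1}\E h^2+m^{-2}\cE_\varphi(h)$. With $F=mfG$, the terms of \eqref{eq:var} are
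\begin{align*}
\Var_\nu F&=m\E f^2+\Var f,\\
\cE_U(F_1)&=m\E f^2-2\E[kf]+\cE_\varphi(f)+O(1/m),\\
\Cov_\nu(F,z)&=(a,-b),\\
\E_\nu\nabla F_2&=(\E[k\nabla\varphi],-\E k)+O(1/m),\\
\E_\nu[(z-\bar z)\cdot\nabla H]&=\E[(k^2+\eta)w]+O(1/m).
\end{align*}
The terms of order $m$ cancel. Letting $m\to\infty$ and then $\eta\to0$, we obtain $2\E[k\tilde f]-\E[k^2w]\le\dBL(f)$. Take the supremum over $k$.
\end{proof}

For $p\le2$, $\|v\|_{p,\varphi}$ is the norm of $v/w$ in $L^p(w\varrho)$, and $w\varrho$ has mass $d+1$. So H\"older's inequality gives \eqref{eq:main} in this range.

\begin{proof}[Proof of \eqref{eq:mean}]
The function to be estimated is $\tilde f-\E\tilde f$. Let $A=\{\tilde f>\E\tilde f\}$, $P=\varrho(A)$ and $s=\max(P,1-P)$. Since $w-1$ is nonnegative with mean $d$,
\[
\E[(\mathbf 1_A-P)^2w]\le s(1-s)+ds^2\le d .
\]
By Cauchy--Schwarz, $\E|\tilde f-\E\tilde f|=2\E[\tilde f(\mathbf 1_A-P)]\le2\sqrt d\,\|\tilde f\|_{2,\varphi}$.
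\end{proof}

\begin{proof}[Proof of \eqref{eq:energy} and its converse]
Let $v$ be smooth with bounded gradient. Since $\nabla w=D^2\varphi\,x$,
\[
w^2|\nabla(v/w)|_\varphi^2=|\nabla v|_\varphi^2-x\cdot\nabla(v^2/w).
\]
Integrating by parts and using $x\cdot\nabla\varphi=w+\sigma$, we find
\begin{equation}\label{eq:ground}
\cN(v)=\cQ(v)+(3d+2)\|v\|_{2,\varphi}^2 .
\end{equation}
As $\cQ(\tilde f)\le\dBL(f)$, Proposition \ref{prop:L2} gives \eqref{eq:energy}. As $(\E v)^2\le(d+1)\|v\|^2_{2,\varphi}$, we also get $\dBL(v)\le\cN(v)$, which is the converse.
\end{proof}

\subsection{Contact points on the epigraph}
Let $\Sigma=\{(x,t):t\ge\sigma(x)\}\subset\R^{d+1}$ and $h=\E\varphi+1$. Then $\pi=e^{-t-h}\mathbf 1_\Sigma$ is a centered log-concave probability density. The outer normal $\n(x)=(\nabla\varphi(x),-1)$ satisfies $\max_{o\in\Sigma}o\cdot\n(x)=w(x)$. Thus, for $o=(o',o'')\in\inte\Sigma$,
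\[
w_o:=w-o\cdot\n>0,\qquad\nabla w_o=D^2\varphi\,(x-o').
\]

We need two volume bounds. The first is Gr\"unbaum's inequality \cite{LV}: a centered log-concave probability measure gives mass at least $1/e$ to every half-space containing the origin. The second, in the style of Milman and Pajor \cite{MP}, is
\begin{equation}\label{eq:MP}
|\Sigma\cap(-\Sigma)|\ge2^{-d-1}e^h .
\end{equation}
To see it, let $\pi_2$ be the density of the average of two independent samples of $\pi$. It is centered, log-concave and supported in $\Sigma$. Jensen's inequality, used twice, gives
\[
\log\pi_2(0)\ge\int\pi_2\log\pi_2\ge\int\pi_2\log\pi=-h,
\]
while $\pi_2(0)=2^{d+1}e^{-2h}|\Sigma\cap(-\Sigma)|$.

The operator associated with $\cQ$ in $L^2(\varrho)$ is
\[
\cB\psi=-\dv Y+Y\cdot\nabla\varphi-\psi,\qquad Y=(D^2\varphi)^{-1}\nabla\psi .
\]

\begin{lemma}\label{lem:contact}
Let $\Omega$ be a ball, and let $\psi\in C^\infty(\overline\Omega)$ vanish on $\partial\Omega$ and be positive somewhere. Define
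\[
\Xi(x,s)=\big(x-sY,\ \sigma-s(Y\cdot\nabla\varphi-\psi)\big).
\]
For $o\in\inte\Sigma$, let $s$ be the minimum of $w_o/\psi$ on $\{\psi>0\}$, and let $x$ be a minimum point. Then $\Xi(x,s)=o$, and
\begin{equation}\label{eq:jac}
|\det D\Xi(x,s)|\le\psi(x)\,(J/d)^d,\qquad\text{where}\quad J:=d+s\cB\psi(x)+o''-\sigma(x)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $w_o-s\psi$ is nonnegative and vanishes at the interior point $x$. Its gradient is $D^2\varphi\,(x-sY-o')$, so $o'=x-sY$. The equation $w_o=s\psi$ then gives $o''=\sigma-s(Y\cdot\nabla\varphi-\psi)$.

The Hessian of $w_o-s\psi$ at $x$ is $D^2\varphi\,(I-sDY)$, and it is positive semidefinite. Hence $I-sDY$ has nonnegative eigenvalues. Their sum is $d-s\dv Y=J$. Finally, $\n\cdot\partial_{x_i}\Xi=0$ and $\n\cdot\partial_s\Xi=-\psi$, so row operations give $|\det D\Xi|=\psi\det(I-sDY)$. The arithmetic--geometric mean inequality concludes the proof.
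\end{proof}

For a Borel set $O\subset\inte\Sigma$, the pairs $(x,s)$ that arise from points of $O$ form a Borel set, which $\Xi$ maps onto $O$. We call it the contact set of $O$, and apply the area formula to it for two choices of $O$.

\begin{proposition}[Sobolev inequality]\label{prop:sob}
For every compactly supported $v\in H^1(\R^d)$,
\[
\|v\|_{q,\varphi}^2\le\frac7d\Big(\cQ(v)+5(d+1)\|v\|_{2,\varphi}^2\Big).
\]
\end{proposition}

\begin{proof}
By density we may take $v\in C_c^\infty(\Omega)$ for a ball $\Omega$. Put $\kappa=5(d+1)$, and let $g\in C^\infty(\overline\Omega)$ be positive. By \eqref{eq:ground}, the form $\cQ+\kappa\|\cdot\|^2_{2,\varphi}$ is coercive on $H_0^1(\Omega)$. So there is $\psi\in C^\infty(\overline\Omega)$ with
\[
\cB\psi+\kappa\psi/w=g\ \text{ in }\Omega,\qquad\psi=0\ \text{ on }\partial\Omega .
\]
Testing with $\psi_-$ shows that $\psi\ge0$. At an interior zero we would have $g=\cB\psi\le0$, so $\psi>0$ in $\Omega$. Let $M=\max\psi/w$.

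Take $O=\frac12(\Sigma\cap(-\Sigma))$. For $o\in O$ we have $w/2\le w_o\le3w/2$ and $o''\le(d+1)/2$. On the contact set, therefore, $s\le3/(2M)$ and $s\psi/w\ge1/2$, and
\[
J\le d+sg-\frac\kappa2+\frac{d+1}2+(d+1)\le sg .
\]
By \eqref{eq:MP}, \eqref{eq:jac} and the area formula,
\[
4^{-d-1}e^h\le|O|\le\int_\Omega\int_0^{3/(2M)}Mw\Big(\frac{sg}d\Big)^d\dd s\dd x
=\frac{(3/2)^{d+1}}{(d+1)(dM)^d}\int_\Omega g^dw\dd x .
\]
Since $6^{d+1}\le e(d+1)7^d$, this gives
\begin{equation}\label{eq:M}
M\le\frac7d\,e^{-\E\varphi/d}\,\|g\|_{L^d(\Omega,w\dd x)} .
\end{equation}

Now test the equation with $v^2/\psi$. Since $\langle(D^2\varphi)^{-1}\nabla\psi,\nabla(v^2/\psi)\rangle\le|\nabla v|^2_\varphi$ and $\psi\le Mw$,
\[
\int_\Omega\Big(\frac vw\Big)^2e^{-\varphi}g\,w\dd x\le M\int_\Omega\frac{v^2g}\psi\dd\varrho\le M\big(\cQ(v)+\kappa\|v\|_{2,\varphi}^2\big).
\]
Insert \eqref{eq:M} and take the supremum over $g$. The exponent conjugate to $d$ is $q/2$, so
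\[
e^{\E\varphi/d}\,\big\|(v/w)^2e^{-\varphi}\big\|_{L^{q/2}(w\dd x)}\le\frac7d\big(\cQ(v)+\kappa\|v\|_{2,\varphi}^2\big).
\]
The left side is $\|v\|_{q,\varphi}^2$ with $\theta$ replaced by the larger function $e^{\E\varphi-\varphi}$.
\end{proof}

\begin{proposition}[Mean value inequality]\label{prop:mv}
Let $\psi$ be as in Lemma \ref{lem:contact}, and let $M=\max\psi/w$. If $\cB\psi\le\beta M$ for some $\beta\ge0$, then
\[
M\le e^{1+\beta}\int_\Omega\psi_+\dd\varrho .
\]
\end{proposition}

\begin{proof}
Let the maximum be attained at $x_0$, and take $O=\{o\in\inte\Sigma:o\cdot\n(x_0)\ge0\}$. On the contact set, $s\le w_o(x_0)/\psi(x_0)\le1/M$. Since $(J/d)^d\le e^{J-d}$ and $\sigma+h=\varphi$, we have there
\[
\pi(\Xi)\,|\det D\Xi|\le\psi\,e^{s\cB\psi}e^{-\varphi}\le e^\beta\psi\,e^{-\varphi}.
\]
Gr\"unbaum's inequality and the area formula give $e^{-1}\le\int_O\pi\le e^\beta M^{-1}\int_\Omega\psi_+\dd\varrho$.
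\end{proof}

\subsection{The critical and logarithmic estimates}
We complete the proofs of Theorems \ref{thm:main} and \ref{thm:energy}. For $p\ge2$, $\|v\|_{p,\varphi}$ is the norm of $\sqrt\theta\,v/w$ in $L^p(w\theta^{-1}\varrho)$. By H\"older's inequality, only \eqref{eq:main} with $p=q$ and \eqref{eq:log} remain to be proved.

By scaling, assume $\dBL(f)<1$. Standard cutoffs $\chi_R\tilde f$ converge to $\tilde f$ in $H^1(\varrho)$. By Proposition \ref{prop:L2} and Fatou's lemma, it suffices to prove $\|v\|_{q,\varphi}^2\le S_d$, and \eqref{eq:log} with $v$ in place of $\tilde f$, when
\[
v\in C_c^\infty(\R^d),\qquad\dBL(v)\le1,\qquad\|v\|_{2,\varphi}\le1 .
\]
Proposition \ref{prop:sob} gives at once $\|v\|_{q,\varphi}^2\le7(5d+6)/d\le77$. Put $u=v/w$.

\medskip
\emph{Step 1: the spectrum.} Let $\Omega$ be a large ball containing the support of $v$. Let $\psi_j\in C^\infty(\overline\Omega)$, $j\ge0$, be a basis of Dirichlet eigenfunctions,
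\[
w\,\cB\psi_j=\lambda_j\psi_j,\qquad\lambda_0<\lambda_1\le\lambda_2\le\cdots,
\]
orthonormal for $\|\cdot\|_{2,\varphi}$, with $\psi_0>0$. The form $\cQ$ is nonnegative on functions of mean zero, so $\lambda_1\ge0$.

Next, $\cB w=\sigma-d$, and $\E[\sigma\,x\cdot\nabla\varphi]=\E\dv(\sigma x)=0$. Hence
\[
\cQ(w)=-\E\sigma^2-d\,\E w<-d\,\|w\|_{2,\varphi}^2 .
\]
Testing with a cutoff of $w$ shows that $\lambda_0<-d$ if $\Omega$ is large enough. Then $\dBL(\psi_0)=\lambda_0+(\E\psi_0)^2\le1$. Write $v=\sum_jc_j\psi_j$. The triangle inequality for $\dBL^{1/2}$ gives
\begin{equation}\label{eq:four}
\sum_{j\ge1}\lambda_jc_j^2=\cQ(v-c_0\psi_0)\le\dBL(v-c_0\psi_0)\le4 .
\end{equation}

\emph{Step 2: low frequencies are bounded.} For $\beta\ge0$, let $V_\beta$ be the span of the $\psi_j$ with $0\le\lambda_j\le\beta$. If $V_\beta\ne\{0\}$, let $M$ be the largest value of $\max\psi/w$ over unit vectors $\psi\in V_\beta$, and let $\psi$ attain it. The function $w\cB\psi$ lies in $V_\beta$ and has norm at most $\beta$. Thus $\cB\psi\le\beta M$, and Proposition \ref{prop:mv} gives $M\le e^{1+\beta}\sqrt{d+1}$. Since $\cB\psi_0\le0$, it also gives $\psi_0/w\le e\sqrt{d+1}$. With $v_\beta=\sum_{\lambda_j>\beta}c_j\psi_j$, we conclude that
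\begin{equation}\label{eq:low}
|u-v_\beta/w|\le Ke^\beta,\qquad K=e\sqrt{2(d+1)} .
\end{equation}

\emph{Step 3: the logarithmic estimate.} Following \cite{Ru}, we combine \eqref{eq:four} and \eqref{eq:low}:
\[
4\ge\int_0^\infty\|v_\beta\|_{2,\varphi}^2\dd\beta\ge\E\Big[w\int_0^\infty(|u|-Ke^\beta)_+^2\dd\beta\Big]\ge\E\Big[wu^2\Big(\log_+\frac{|u|}K-\frac32\Big)\Big].
\]
Since $\E[wu^2]\le1$, this yields
\begin{equation}\label{eq:logv}
\E\big[wu^2\log_+((d+1)u^2)\big]\le11+\log\big((d+1)K^2\big)\le2\log(d+1)+14,
\end{equation}
which proves \eqref{eq:log}.

\medskip
\emph{Step 4: the constant in high dimension.} Let $d\ge2$, and let $C$ denote universal constants. We split the integral
\[
\|v\|_{q,\varphi}^q=\E\big[wu^2\,|u|^{2/(d-1)}\theta^{1/(d-1)}\big].
\]
On $\{|u|\le2Ke^d\}$ we have $|u|^{2/(d-1)}\le1+Cd^{-1}\log_+|u|$. By \eqref{eq:logv}, this set contributes at most $1+Cd^{-1}\log d$. On its complement, \eqref{eq:low} with $\beta=d$ gives $|v|\le2|v_d|$. By \eqref{eq:four}, $\cQ(v_d)\le4$ and $\|v_d\|_{2,\varphi}^2\le4/d$, so Proposition \ref{prop:sob} gives $\|v_d\|_{q,\varphi}^2\le C/d$. As $2<q\le4$, the complement contributes at most $C/d$.

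Thus $\|v\|^2_{q,\varphi}\le1+Cd^{-1}\log d$. We may take $S_1=77$ and $S_d=\min\{77,\,1+Cd^{-1}\log d\}$ for $d\ge2$. \qed

\section{On the optimality of the exponents and constants}

We prove Theorem \ref{thm:sharp}. When $\varphi$ and $f$ are even, $\nabla\varphi$ is odd and the weights are even. In that case, by convexity, the distances to $\OBL$ may be computed with $a=0$.

\subsection{The critical exponent}
Let $d\ge2$ and $p>q$. Choose $\alpha\in(1,2)$ with $2d/p<d-\alpha$, and put $\varphi=|x|^\alpha$. Let $f_\varepsilon=\chi(\cdot/\varepsilon)$, where $0\ne\chi\in C_c^\infty(\{1<|x|<2\})$. Since $D^2\varphi\ge c|x|^{\alpha-2}I$, we have $\dBL(f_\varepsilon)\le C\varepsilon^{d-\alpha}$.

The space $\OBL$ is invariant under dilations, and none of its elements agrees with $\chi$ on $\{|x|<2\}$. Near the origin the weights are bounded above and below. Hence $\dist_p(f_\varepsilon,\OBL)\ge c\,\varepsilon^{d/p}$. Letting $\varepsilon\to0$ proves (1).

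\subsection{Potentials close to a cube}
Let $\varphi=\sum_ix_i^m$, with $m\to\infty$ through even integers, and let $f_k=m\sum_{i\le k}x_i^m$. The $x_i^m$ are independent Gamma variables of shape $1/m$. Direct computation gives
\[
\dBL(f_k)=\frac{km}{m-1},\qquad\E f_k=k,\qquad\tilde f_k=f_k,\qquad w=1+\frac dm+(m-1)\varphi .
\]
Moreover $f_d=m\varphi\to0$ in probability. So $\E|f_d-b|\to d+|b|$ for each $b$. These functions of $b$ are convex, and therefore
\begin{equation}\label{eq:cube}
\E|f_d-\E f_d|\to2d,\qquad\dist_1(f_d,\OBL)\to d,\qquad\dBL(f_d)\to d .
\end{equation}

\emph{Proof of (3).} The optimality of $2\sqrt d$ follows from \eqref{eq:cube}. For $p\le2$ we have $\|v\|_{1,\varphi}\le(d+1)^{1-1/p}\|v\|_{p,\varphi}$, so the best constant is at least $\sqrt{d/(d+1)}\,C_{d,p}$. For $2<p\le q$, H\"older's inequality gives
\[
\|v\|_{1,\varphi}\le\|v\|_{p,\varphi}\,\big(\E[we^{\varphi/(d+1)}]\big)^{(d+1)/(2d)},\qquad\E[we^{\varphi/(d+1)}]\to d+2 .
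\]
So the square of the best constant is at least $d(d+2)^{-1-1/d}=1-O(d^{-1}\log d)$.

\emph{Proof of (4).} The first claim follows from \eqref{eq:cube}, because $\cN(v)\ge(d+1)\|v\|_{2,\varphi}^2\ge\|v\|_{1,\varphi}^2$. For the second, under the probability measure $f_1\varrho$ the variable $x_1^m$ has the Gamma law with shape $1+1/m$, and $f_1/w\to1$ in probability. Hence the left side of \eqref{eq:log} for $f_1/\dBL(f_1)^{1/2}$ tends to $\log(d+1)$.

\emph{Proof of (2).} Replace $w^{1-p}$ by $w^{1-p+\gamma}$ with $\gamma>0$, and consider the $p$-th power of the new norm of $f_d-b$. The set $\{1\le\varphi\le2\}$ has measure at least $c/m$, and on it $w\asymp m$ and $\theta\asymp1$. If $b\le m/2$, it contributes at least $cm^\gamma$. If $b>m/2$, the set $\{m\varphi\le1\}$ contributes at least $cm^p$. So the distance is unbounded, while the deficit stays bounded.

Now let $p>2$ and replace $\theta^{p/2-1}$ by $\theta^\gamma$. Take $\varphi=|x|^2/2$ and $f=\chi(\cdot-Re_1)$, with $\chi$ as above. The deficit is at most $e^{-R^2/2+O(R)}$. The $p$-th power of the distance to the affine functions is at least $e^{-(1+\gamma)R^2/2-O(R)}$. Letting $R\to\infty$, we see that stability requires $\gamma\ge p/2-1$.

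\subsection{Truncated cones}
The upper bound in (5) is \eqref{eq:main} with $p=1$. For the lower bound, let $\varphi=\Psi(|x|)$ and $f=\Psi'(|x|)$, where $\Psi'(r)=\min\{1,(r-R)_+/\varepsilon\}$. Then $|\nabla f|^2_\varphi=\Psi''(|x|)$, and integration by parts gives
\[
\dBL(f)=(\E f)^2-(d-1)\,\E[f/|x|].
\]
Choose $R$ so that
\begin{equation}\label{eq:Rd}
\int_0^\infty(1+s/R)^de^{-s}\dd s=2 .
\end{equation}
This says that the limiting measure as $\varepsilon\to0$, which is proportional to $e^{-(|x|-R)_+}$, gives mass $1/2$ to $\{|x|\le R\}$. Hence $\dist_1(f,\OBL)\to1/2$ and $\dBL(f)\to\frac14-\frac12(1-d/R)$. With $\kappa=d/R$, we obtain $C_d^2\ge1/(2\kappa-1)$.

For fixed $\kappa<1$, the integral in \eqref{eq:Rd} tends to $1/(1-\kappa)$ as $d\to\infty$. By monotonicity, the solution of \eqref{eq:Rd} satisfies $\kappa\to1/2$. Uniformly in $s\ge0$,
\[
\Big(1+\frac{\kappa s}d\Big)^d=e^{\kappa s}\Big(1-\frac{(\kappa s)^2}{2d}+\frac{(\kappa s)^3}{3d^2}+\frac{(\kappa s)^4}{8d^2}+O\Big(\frac{(1+s)^6}{d^3}\Big)\Big).
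\]
With $y=\kappa/(1-\kappa)$, equation \eqref{eq:Rd} becomes
\[
(1+y)\Big(1-\frac{y^2}d+\frac{2y^3+3y^4}{d^2}\Big)=2+O(d^{-3}).
\]
Thus $y=1+2/d+O(d^{-3})$, and
\[
C_d^2\ge\frac{y+1}{y-1}=d+1+O(1/d).
\]
This proves (5). \qed

\end{document}
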